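\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\arr}{\rightarrow}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\text{\textup{(#1)}}]}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title[On Two-term Complexes and the Loewy Length]{On Two-term Silting
Complexes \\ and the Loewy Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field.
First, we show that the cone spanned by two $g$-vectors either contains a
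small non-rigid $g$-vector or is covered by boundedly many cones of two-term
silting complexes. The bounds are explicit and depend only on the two vectors
and the Loewy length of $A$, not on its dimension. Second, for algebras with
two simple modules, we deduce an effective form of Demonet's conjecture and
bound the number and the lengths of the bricks in the brick-finite case.
Finally, for $E$-finite algebras of any rank, we give bounds of the same kind
for Bongartz completions and mutations.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Hoshino, Kato and Miyachi \cite{HKM} determined when a two-term complex of
finitely generated projective modules induces a torsion theory. Such complexes
are now called two-term silting complexes. For a finite dimensional algebra
$A$, the torsion theories which they induce on $\cat{mod}A$ are exactly the
functorially finite ones (\cite{AIR}). All torsion theories arise in this way
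if and only if there are only finitely many basic two-term silting complexes,
and this holds if and only if there are only finitely many bricks (\cite{DIJ}).
Then $A$ is called $\tau$-tilting finite.

The classes of the indecomposable summands of these complexes span a fan, which
is complete precisely for $\tau$-tilting finite algebras (\cite{DIJ},
\cite{As2}). Demonet asked whether it is enough that the fan contain all
lattice points, that is, that $A$ be $E$-finite (\cite{De}, Question 3.49).
By recent work of Mousavand and Paquette \cite{MP}, a positive answer would
imply the second brick-Brauer--Thrall conjecture. For two simple modules, Wang
\cite{Wa} determined $\tau$-tilting finiteness for explicit classes of
algebras, while Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM} showed
that every complete nonsingular sign-coherent fan in the plane occurs. So the
number of simple modules alone does not bound the fan.

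In this paper we show that, on each rational plane, the Loewy length does bound
it, and that finitely many prescribed lattice points decide whether the fan
covers a given cone in that plane. We do not settle Demonet's question for
three or more simple modules. Remark \ref{rem:stop} indicates where the method
stops.

In Section \ref{s1}, we recall the facts which we need. In Section \ref{s2}, we
prove two estimates for the extensions between two rigid complexes: their
dimension drops when one complex is replaced by the rigid deformation of the
direct sum (Proposition \ref{prop:drop}), and the last radical layer of $A$
contributes a bounded amount to it, however large that layer is (Proposition
\ref{prop:layer}). In Section \ref{s3}, we combine them to obtain the main
result (Theorem \ref{thm:main}). In Section \ref{s4}, we treat algebras with
two simple modules (Theorem \ref{thm:two} and Corollary \ref{cor:family}). In
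Section \ref{s5}, we bound completions and mutations over $E$-finite algebras
of arbitrary rank (Theorems \ref{thm:bongartz} and \ref{thm:polygon}).

We use the geometry of presentations developed by Derksen and Fei \cite{DF}.
The proof of Proposition \ref{prop:drop} follows the idea of Bongartz's
cancellation theorems for degenerations (\cite{Bo}). Proposition
\ref{prop:layer} may be compared with the theorem of Eisele, Janssens and
Raedschelders \cite{EJR}, by which an ideal generated by central elements of
the radical does not affect the fan at all.

\section{Rigid Complexes} \label{s1}

Throughout this paper, $k$ is an algebraically closed field and $A$ is a basic
finite dimensional $k$-algebra with radical $J$. We denote by
$P_1, \ldots, P_n$ the indecomposable projective left modules, and identify
$K_0(\cat{proj}A)$ with $\mbb{Z}^n$ by means of this basis. For
$g = (g_i) \in \mbb{Z}^n$ we set $\|g\| = \sum_i |g_i|$. We write
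$g = [P^0(g)] - [P^{-1}(g)]$, where the projective modules $P^0(g)$ and
$P^{-1}(g)$ have no nonzero direct summand in common. Together they have
$\|g\|$ indecomposable summands.

A two-term complex is a morphism $X = (d_X : X^{-1} \arr X^0)$ in
$\cat{proj}A$. Its class, or $g$-vector, is $[X] = [X^0] - [X^{-1}]$. For
two-term complexes $X$ and $Y$, consider the linear map
\[
\begin{aligned}
\delta_{X,Y} : \Hom_A(X^{-1},Y^{-1}) \oplus \Hom_A(X^0,Y^0)
& \arr \Hom_A(X^{-1},Y^0), \\
(\alpha,\beta) & \mapsto d_Y\alpha - \beta d_X .
\end{aligned}
\]
Its kernel is the space of chain maps $X \arr Y$, and its cokernel is
$\Hom_{\cat{K}^{\mathrm{b}}(\cat{proj}A)}(X,Y[1])$. We set
\[
e(X,Y) = \dim_k \opn{Cok}\delta_{X,Y}, \qquad s(X,Y) = e(X,Y) + e(Y,X).
\]
These numbers are additive in each variable. When the terms are fixed, they are
upper semicontinuous functions of the differentials.

\begin{defn}
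A two-term complex $X$ is called rigid (or presilting) if $e(X,X) = 0$. A
vector $g \in \mbb{Z}^n$ is called rigid if it is the class of a rigid complex.
The algebra $A$ is called $E$-finite if every $g \in \mbb{Z}^n$ is rigid.
\end{defn}

For a rigid complex $X$, we denote by $C(X) \subset \mbb{R}^n$ the cone spanned
by the classes of its indecomposable summands in
$\cat{K}^{\mathrm{b}}(\cat{proj}A)$. We use the following results of
\cite{AIR}, \cite{DF} and \cite{DIJ}.

\begin{enumerate}
\rmitem{F1} A rigid complex of class $g$ is homotopy equivalent to one with
terms $P^{-1}(g)$ and $P^0(g)$.
\rmitem{F2} Every rigid complex is a direct summand of a two-term silting
complex. It is itself silting if and only if it has $n$ non-isomorphic
indecomposable summands, and then their classes form a basis of $\mbb{Z}^n$.
\rmitem{F3} The cones $C(X)$ form a fan, and $C(X)$ determines $\cat{add}(X)$.
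\end{enumerate}

By (F2), a lattice point is rigid if and only if it lies in this fan.

\begin{lem} \label{lem:orbit}
Let $Q^{-1}, Q^0 \in \cat{proj}A$ and assume that $[Q^0] - [Q^{-1}]$ is rigid.
Then the rigid complexes in $\Hom_A(Q^{-1},Q^0)$ form a single dense open orbit
of $\opn{Aut}Q^{-1} \times \opn{Aut}Q^0$. In particular, rigid complexes of the
same class are homotopy equivalent.
\end{lem}

\begin{proof}
Let $g = [Q^0] - [Q^{-1}]$. There is a projective module $R$ with
$Q^i \cong P^i(g) \oplus R$ for $i = -1, 0$. Hence, by (F1), a rigid complex
with terms $Q^{-1}, Q^0$ exists. The stabilizer of any complex $X$ with these
terms is open in $\opn{Ker}\delta_{X,X}$, so the orbit of $X$ has codimension
$e(X,X)$. Thus $X$ is rigid if and only if its orbit is open, and an affine
space contains at most one open orbit. The last assertion follows by (F1).
\end{proof}

\begin{lem} \label{lem:semi}
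Let $Z$ and $T$ be two-term complexes with the same terms, with $T$ rigid. Then
$e(X,T) \leq e(X,Z)$ and $e(T,X) \leq e(Z,X)$ for every two-term complex $X$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:orbit} and upper semicontinuity.
\end{proof}

\begin{lem} \label{lem:reduce}
Let $I \subset J$ be an ideal. If $X$ is rigid over $A$, then
$\bar{X} = X/IX$ is rigid over $A/I$.
\end{lem}

\begin{proof}
Homomorphisms between projective modules lift from $A/I$ to $A$. Hence the
surjectivity of $\delta_{X,X}$ implies that of $\delta_{\bar{X},\bar{X}}$.
\end{proof}

\section{Two Estimates} \label{s2}

Throughout this section, $X$ and $Y$ are rigid complexes such that $[X] + [Y]$
is rigid. We set $Q^i = X^i \oplus Y^i$ and $H = \Hom_A(Q^{-1},Q^0)$. For
$f \in H$ we denote by $T_f$ the corresponding complex. Let $f_0 \in H$ be the
differential of $X \oplus Y$, and let $T$ be a rigid complex with terms
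$Q^{-1}, Q^0$. Note that
\begin{equation} \label{eq:s}
e(T_{f_0},T_{f_0}) = s(X,Y) = s(X,T_{f_0}).
\end{equation}

\begin{prop} \label{prop:drop}
Both $s(X,T)$ and $s(T,Y)$ are at most $\max\{s(X,Y) - 1, 0\}$.
\end{prop}

\begin{proof}
By symmetry it is enough to treat $s(X,T)$. By Lemma \ref{lem:semi} and
(\ref{eq:s}), we have $s(X,T) \leq s(X,Y)$. Assume that equality holds. We have
to show that $s(X,Y) = 0$.

The equality means that $e(X,T_f)$ and $e(T_f,X)$ both attain their minimum on
$H$ at $f_0$. So $\delta_{X,T_f}$ and $\delta_{T_f,X}$ have constant rank on an
open neighbourhood of $f_0$, and their kernels form vector bundles there.
Taking local sections, we obtain chain maps
\[
\iota_f : X \arr T_f, \qquad \pi_f : T_f \arr X,
\]
which depend regularly on $f$ near $f_0$, and which at $f_0$ are the canonical
inclusion and projection. Then $\pi_f\iota_f$ is an automorphism of $X$ for all
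$f$ in an open neighbourhood of $f_0$. By Lemma \ref{lem:orbit}, we can choose
such an $f$ with $T_f$ rigid.

It follows that $T_f \cong X \oplus Y'$ as complexes, where
$Y' = \opn{Ker}\pi_f$. The complex $Y'$ is rigid, and by the Krull--Schmidt
theorem its terms are isomorphic to those of $Y$. Hence $Y' \cong Y$ by Lemma
\ref{lem:orbit}. Thus $X \oplus Y$ is rigid, that is, $s(X,Y) = 0$.
\end{proof}

\begin{prop} \label{prop:layer}
Let $l \geq 1$ and assume $J^l = 0$. Set $I = J^{l-1}$. If $l \geq 2$, assume
also that $(X \oplus Y)/I(X \oplus Y)$ is rigid over $A/I$. Then
\[
s(X,Y) \leq m^2,
\]
where $m$ is the number of indecomposable summands of $Q^{-1} \oplus Q^0$,
counted with multiplicities.
\end{prop}

\begin{proof}
Step 1: There is $f \in H$ such that $T_f$ is rigid and $z = f - f_0$ has image
in $IQ^0$.

If $l = 1$, then $I = A$ and any rigid $T_f$ will do. Let $l \geq 2$ and take
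any rigid $T_f$. Its reduction modulo $I$ is rigid by Lemma \ref{lem:reduce},
and that of $T_{f_0}$ is rigid by assumption. By Lemma \ref{lem:orbit}, applied
to $A/I$, these reductions are conjugate under automorphisms of the
$Q^i/IQ^i$. Since $I \subset J$, such automorphisms lift to automorphisms of
the $Q^i$. Replacing $f$ by a conjugate, we obtain the claim.

\vspace{6pt}
Step 2: We compare the two linear maps
\[
\delta_{T_f,T_f}, \ \delta_{T_{f_0},T_{f_0}} :
\End_A(Q^{-1}) \oplus \End_A(Q^0) \arr H.
\]
Their difference is $(\alpha,\beta) \mapsto z\alpha - \beta z$. If
$\alpha(Q^{-1}) \subset JQ^{-1}$, then
\[
z\alpha(Q^{-1}) \subset Jz(Q^{-1}) \subset JIQ^0 = 0.
\]
If $\beta(Q^0) \subset JQ^0$, then
\[
\beta z(Q^{-1}) \subset I\beta(Q^0) \subset IJQ^0 = 0.
\]
Therefore the difference factors through
\[
\End_A(Q^{-1}/JQ^{-1}) \oplus \End_A(Q^0/JQ^0),
\]
which has dimension at most $m^2$. Since $\delta_{T_f,T_f}$ is surjective, the
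cokernel of $\delta_{T_{f_0},T_{f_0}}$ has dimension at most $m^2$. Now apply
(\ref{eq:s}).
\end{proof}

\section{Rational Planes} \label{s3}

We define finite sequences $\Phi_r$ in $\mbb{Z}_{\geq 0}^2$ as follows. Let
$\Phi_0$ consist of $(1,0)$ and $(0,1)$, and obtain $\Phi_{r+1}$ from $\Phi_r$
by inserting $u + v$ between any two consecutive members $u, v$. For
$v = (a,b)$ we set $|v| = a + b$.

\begin{rem} \label{rem:farey}
The following hold by induction on $r$.
\begin{enumerate}
\rmitem{1} $\Phi_r$ has $2^r$ pairs of consecutive members. Each pair is a
basis of $\mbb{Z}^2$, and the cones which they span cover
$\mbb{R}_{\geq 0}^2$.
\rmitem{2} $|v| \leq 2^r$ for every $v \in \Phi_r$.
\rmitem{3} The first two members of $\Phi_r$ are $(1,0)$ and $(r,1)$.
\end{enumerate}
\end{rem}

\begin{defn} \label{dfn:bound}
For integers $w \geq 1$ and $j \geq 0$, we define
\[
r(0,w) = 0, \qquad r(j+1,w) = r(j,w) + w^2\,4^{\,r(j,w)+1},
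\]
and set $F(j,w) = 2^{r(j,w)}$.
\end{defn}

Given $g, h \in \mbb{Z}^n$ and $v = (a,b) \in \mbb{Z}_{\geq 0}^2$, we set
\[
g_v = ag + bh, \qquad Q_v^i = P^i(g)^a \oplus P^i(h)^b \quad (i = -1, 0).
\]
If $g_v$ is rigid, we denote by $T_v$ a rigid complex with terms $Q_v^{-1}$ and
$Q_v^0$, which exists by Lemma \ref{lem:orbit}.

\begin{thm} \label{thm:main}
Assume $J^L = 0$. Let $g, h \in \mbb{Z}^n$ and $w \geq 1$ satisfy
$\|g\|, \|h\| \leq w$, and set $r = r(L,w)$. Then the following are equivalent.
\begin{enumerate}
\rmitem{1} $ag + bh$ is rigid for all integers $a, b \geq 0$ with
$a + b \leq F(L,w)$.
\rmitem{2} $g_v$ is rigid for every $v \in \Phi_r$, and $T_u \oplus T_v$ is
rigid for any two consecutive members $u, v$ of $\Phi_r$.
\rmitem{3} $\mbb{R}_{\geq 0}g + \mbb{R}_{\geq 0}h$ is covered by at most
$F(L,w)$ cones of two-term silting complexes.
\rmitem{4} Every lattice point of $\mbb{R}_{\geq 0}g + \mbb{R}_{\geq 0}h$ is
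rigid.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). By Remark \ref{rem:farey} (2), the complex $T_v$ exists
for every $v \in \Phi_r$. For $1 \leq j \leq L$, the complex $T_v/J^jT_v$ is
rigid over $A/J^j$ by Lemma \ref{lem:reduce}. For $u, v \in \Phi_r$ we set
\[
s_j(u,v) = s(T_u/J^jT_u,\, T_v/J^jT_v),
\]
computed over $A/J^j$, and we set $s_0(u,v) = 0$. Write $r_j = r(j,w)$. We show
by induction on $j \leq L$ that
\begin{equation} \label{eq:claim}
s_j(u,v) = 0 \quad\text{for any consecutive members } u, v
\text{ of } \Phi_{r_j}.
\end{equation}
This is trivial for $j = 0$, and for $j = L$ it is the assertion.

Assume (\ref{eq:claim}) for some $j < L$, and let $u, v$ be consecutive in
$\Phi_{r_j}$. Then $u + v \in \Phi_{r_j+1} \subset \Phi_r$, so that
$g_u + g_v$ is rigid over $A$, and hence over $A/J^{j+1}$. The terms of
$T_u \oplus T_v$ have at most $w|u+v| \leq w\,2^{r_j+1}$ indecomposable
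summands in total. We apply Proposition \ref{prop:layer} to the algebra
$A/J^{j+1}$, with $l = j + 1$. For $j \geq 1$, its additional assumption is
(\ref{eq:claim}). We get
\begin{equation} \label{eq:start}
s_{j+1}(u,v) \leq w^2\,4^{\,r_j+1} = r_{j+1} - r_j.
\end{equation}

Next, let $u', v'$ be consecutive in $\Phi_t$, where $r_j \leq t < r_{j+1}$.
Then $u' + v' \in \Phi_r$, and $T_{u'+v'}$ has the same terms as
$T_{u'} \oplus T_{v'}$. By Proposition \ref{prop:drop}, applied to
$A/J^{j+1}$, both $s_{j+1}(u',u'+v')$ and $s_{j+1}(u'+v',v')$ are at most
\[
\max\{s_{j+1}(u',v') - 1, 0\}.
\]
Starting from (\ref{eq:start}), we conclude that $s_{j+1} \leq r_{j+1} - t$ on
the consecutive pairs of $\Phi_t$, for all $r_j \leq t \leq r_{j+1}$. The case
$t = r_{j+1}$ is (\ref{eq:claim}) for $j + 1$.

(2) $\Rightarrow$ (3). The cone $C(T_u \oplus T_v)$ contains $g_u$ and $g_v$.
So the assertion follows by Remark \ref{rem:farey} (1) and (F2).

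(3) $\Rightarrow$ (4). By (F2).

(4) $\Rightarrow$ (1). Obvious.
\end{proof}

\begin{rem} \label{rem:stop}
The proof has no direct analogue for a cone spanned by three rigid complexes
$X, Y, Z$. Subdividing the edge between $X$ and $Y$ by $T$ creates a new edge
between $T$ and $Z$. For this edge Lemma \ref{lem:semi} gives only
$s(T,Z) \leq s(X,Z) + s(Y,Z)$, so the largest value of $s$ on an edge need not
decrease.
\end{rem}

\section{Algebras with Two Simple Modules} \label{s4}

Throughout this section, $n = 2$, $J^L = 0$ and $F = F(L,1)$. We use the
following results on a $\tau$-tilting finite algebra.

\begin{enumerate}
\rmitem{F4} Its fan is complete, its bricks are in bijection with its
indecomposable $\tau$-rigid modules, and every torsion theory for $\cat{mod}A$
is induced by a two-term silting complex (\cite{DIJ}, \cite{AIR}).
\rmitem{F5} The dimension vector of each brick belongs, up to sign, to the dual
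of one of the bases in (F2) (\cite{As1}).
\end{enumerate}

\begin{thm} \label{thm:two}
The following are equivalent.
\begin{enumerate}
\rmitem{1} $A$ is $\tau$-tilting finite.
\rmitem{2} $A$ is $E$-finite.
\rmitem{3} Every $g \in \mbb{Z}^2$ with $\|g\| \leq F$ is rigid.
\end{enumerate}
Moreover, if these conditions are satisfied, then the following hold.
\begin{enumerate}
\rmitem{i} There are at most $2F + 2$ basic two-term silting complexes, and at
most $2F + 2$ torsion theories for $\cat{mod}A$.
\rmitem{ii} $\|[Z]\| \leq F$ for every indecomposable rigid complex $Z$.
\rmitem{iii} There are at most $2F$ bricks, each of dimension at most $F$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) follows by (F4), and (2) $\Rightarrow$ (3) is obvious.

(3) $\Rightarrow$ (1). Apply Theorem \ref{thm:main}, with $w = 1$, to the pairs
$([P_1],-[P_2])$ and $(-[P_1],[P_2])$. The two corresponding quadrants are
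covered by at most $2F$ cones of silting complexes. The other two quadrants are
$C(A)$ and $C(A[1])$. By (F3) there is no further two-dimensional cone in the
fan. This proves (1), and by (F4) it also proves (i).

(ii) We may assume that $[Z]$ lies in one of the first two quadrants above.
Then it lies in the cone spanned by $g_u$ and $g_v$ for some consecutive
members $u, v$ of $\Phi_{r(L,1)}$. The interior of this cone is contained in
the interior of $C(T_u \oplus T_v)$, and so meets no ray of the fan. Hence
$[Z]$ is a positive multiple of $g_u$ or of $g_v$. All three vectors are
primitive, by (F2) and Remark \ref{rem:farey} (1). Thus $[Z]$ equals $g_u$ or
$g_v$, and has norm at most $F$ by Remark \ref{rem:farey} (2).

(iii) The fan has at most $2F + 2$ rays. Two of them belong to $P_1[1]$ and
$P_2[1]$, and the others to the indecomposable $\tau$-rigid modules. So the
first assertion follows by (F4). The dual of a basis $(a,b)$, $(c,d)$ of
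$\mbb{Z}^2$ is $\pm(d,-c)$, $\pm(-b,a)$. So the second assertion follows by
(ii) and (F5).
\end{proof}

\begin{cor} \label{cor:family}
If $A$ has a brick of dimension greater than $F$, or more than $2F$ bricks,
then it has infinitely many bricks of one and the same dimension
$d \leq F\dim_k A$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:two} there is a non-rigid $g$ with $\|g\| \leq F$. The
cokernels of the general maps $P^{-1}(g) \arr P^0(g)$ have a common dimension
vector $\mathbf{d}$, of total dimension at most $F\dim_k A$. By \cite{Pl},
Theorem 1.2, they are dense in a $\tau$-regular (that is, strongly reduced)
component of the module variety. Two maps between given projective modules are
conjugate as soon as their cokernels are isomorphic. Since $g$ is not rigid,
the component therefore has no dense orbit. According to \cite{MP}, Theorem A
and the refinement stated after it, a $\tau$-regular component of dimension
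vector $\mathbf{d}$ without a dense orbit gives infinitely many bricks of one
dimension vector $\mathbf{b} \leq \mathbf{d}$.
\end{proof}

\begin{rem}
By the realization theorem of \cite{AHIKM}, the bounds in Theorem \ref{thm:two}
must tend to infinity with $L$. Our function $F(L,1)$ is a tower of
exponentials, and we do not claim that it is optimal.
\end{rem}

\section{Completions over $E$-finite Algebras} \label{s5}

In this section, $n$ is arbitrary, $A$ is $E$-finite and $J^L = 0$. We fix a
nonzero basic rigid complex $U$ of class $g$ and an integer
$w \geq \max\{\|g\|, n\}$, and set $r = r(L,w)$.

Take distinguished triangles
\[
V^{+} \arr U^t \arr A[1] \arr , \qquad A \arr U^t \arr V^{-} \arr ,
\]
in which $U^t \arr A[1]$ is a right and $A \arr U^t$ is a left
$\cat{add}(U)$-approximation. Such triangles exist for all large $t$. The
complexes $U \oplus V^{+}$ and $U \oplus V^{-}$ are two-term silting complexes,
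called the Bongartz and the co-Bongartz completion of $U$. If $U$ has $n - 1$
indecomposable summands, then they are its only two completions, up to
multiplicities (\cite{AIR}, \cite{DF}).

\begin{lem} \label{lem:near}
Let $x \in \mbb{Z}^n$ with $\|x\| \leq w$, and let $T$ be a rigid complex of
class $rg + x$. Then $U \oplus T$ is rigid.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:main} (2) to the pair $(g,x)$. By Remark
\ref{rem:farey} (3), the complex $T_{(1,0)} \oplus T_{(r,1)}$ is rigid. By
Lemma \ref{lem:orbit}, it is homotopy equivalent to $U \oplus T$.
\end{proof}

\begin{thm} \label{thm:bongartz}
Let $T^{+}$ and $T^{-}$ be rigid complexes of classes $rg + [A]$ and
$rg - [A]$, respectively. Then
\[
\cat{add}(U \oplus T^{\pm}) = \cat{add}(U \oplus V^{\pm}).
\]
In particular, every indecomposable summand $Z$ of either completion satisfies
\[
\|[Z]\| \leq rw + n.
\]
\end{thm}

\begin{proof}
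We may take $t \geq r$. Since $\|[A]\| = n \leq w$, the complex
$T^{\pm} \oplus U^{t-r}$ is rigid by Lemma \ref{lem:near}. Its class is
$tg \pm [A] = [V^{\pm}]$. Hence it is homotopy equivalent to $V^{\pm}$ by Lemma
\ref{lem:orbit}, which proves the first assertion. By (F1), the class of a
direct summand of a rigid complex $X$ has norm at most $\|[X]\|$. Applying this
to $U$ and $T^{\pm}$, we get the second.
\end{proof}

\begin{cor}
Define $m_0 = 1$ and $m_{i+1} = nm_i\,r(L,nm_i) + n$. If a basic two-term
silting complex is obtained from $A$ by at most $i$ mutations among two-term
silting complexes, then the classes of its indecomposable summands have norm at
most $m_i$.
\end{cor}

\begin{proof}
The case $n = 1$ is trivial. For $n \geq 2$, use induction on $i$, and apply
Theorem \ref{thm:bongartz} with $w = nm_i$ to the sum of the $n - 1$ summands
which are kept by the next mutation.
\end{proof}

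\begin{thm} \label{thm:polygon}
If $U$ has $n - 2$ indecomposable summands, then it is a direct summand of at
most $4F(L,rw+1)$ basic two-term silting complexes.
\end{thm}

\begin{proof}
Let $W \subset \mbb{R}^n$ be the linear span of $C(U)$. By (F2) it has
codimension two. Choose $i, j$ such that the images of $[P_i]$ and $[P_j]$ form
a basis of $\mbb{R}^n/W$, and set
\[
x_1 = x_5 = [P_i], \quad x_2 = [P_j], \quad x_3 = -[P_i], \quad x_4 = -[P_j].
\]
Let $h_p = rg + x_p$, so that $\|h_p\| \leq rw + 1$. By Lemma \ref{lem:near},
we have $s(U,T) = 0$ for every rigid complex $T$ of class $h_p$.

For $1 \leq p \leq 4$, apply Theorem \ref{thm:main} to the pair
$(h_p,h_{p+1})$, with $rw + 1$ in place of $w$. For $v = (a,b)$, the complex
$T_v$ has the same terms as $T_{(1,0)}^a \oplus T_{(0,1)}^b$. So
$s(U,T_v) = 0$ by Lemma \ref{lem:semi}. Hence $U \oplus T_u \oplus T_v$ is
rigid for consecutive $u, v$. The classes of its summands span $\mbb{R}^n$, so
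it is silting by (F2). In this way we obtain at most $4F(L,rw+1)$ silting
complexes. The images of the corresponding cones
$\mbb{R}_{\geq 0}[T_u] + \mbb{R}_{\geq 0}[T_v]$ cover $\mbb{R}^n/W$.

Let $S$ be any two-term silting complex having $U$ as a direct summand, and let
$\theta$ be an interior point of $C(S)$. For one of the complexes just
constructed, we can write
\[
\theta = \lambda[T_u] + \mu[T_v] + y, \qquad \lambda, \mu \geq 0, \quad
y \in W.
\]
Since $g$ lies in the relative interior of $C(U)$, we have $y + Ng \in C(U)$
for large $N$. Then $\theta + Ng$ lies both in $C(U \oplus T_u \oplus T_v)$ and
in the interior of $C(S)$. It follows by (F3) that
$\cat{add}(S) = \cat{add}(U \oplus T_u \oplus T_v)$.
\end{proof}

\end{document}
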